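\documentclass[12pt]{report}
\usepackage{amsmath,amssymb}
\def\dg{\dagger}
\def\cH{\mathcal{H}}
\def\cU{\mathcal{U}}
\def\cK{\mathcal{K}}
\def\cP{\mathcal{P}}
\def\cG{\mathcal{G}}
\def\re{\mathrm{Re}\,}
\def\im{\mathrm{Im}\,}
\def\diag{\mathrm{diag}}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}

\title{The sharp bound for the diagonalization of quadratic bosonic Hamiltonians with an indefinite Hessian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
``There is a measure in things; there are, after all, fixed limits.''\\[0.3cm]
\textit{Horace, ``Satires''}
\end{quote}

\tableofcontents

\chapter{Stability under a shift of the chemical potential and the diagonalization}

A Hamiltonian quadratic in the boson operators is considered with no assumption on the sign of its Hessian. It is required only that its frequencies stay real when the chemical potential is shifted by less than $\delta$. The Hamiltonian is then shown to be diagonalizable, both for a finite number of modes and for an infinite system with a discrete spectrum. The main result is the exact upper bound on the diagonalizing transformation in terms of $\delta$ and the norm of the pairing term. The bound depends neither on the number of modes nor on the size of the number-conserving term. The transformation is constructed in this chapter, while the bound and its sharpness are established in the next one.

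\section{The criterion and the bound}
\label{s:main}

We keep the notations of the lecture notes by V.~Shchesnovich \cite{Sh}, where the star, the tilde and the dagger stand for the complex conjugation, the transposition and the Hermitian conjugation. We set $\hbar=1$ and take the inner products to be linear in the second argument. Consider the Hamiltonian of $N$ boson modes
\begin{equation}
H=\sum_{j,k}A_{jk}a^\dg_ja_k+\frac12\sum_{j,k}\left(B_{jk}a_ja_k+B^*_{jk}a^\dg_ja^\dg_k\right),
\end{equation}
where $A^\dg=A$, $\widetilde B=B$, and the operator norm of the pairing term satisfies $\|B\|\le b$ with $b>0$. We introduce the Hessian $\cH$ and two auxiliary matrices,
\[
\cH=\begin{pmatrix}A&B^*\\B&A^*\end{pmatrix},\qquad
J=\begin{pmatrix}I&0\\0&-I\end{pmatrix},\qquad
\tau=\begin{pmatrix}0&I\\I&0\end{pmatrix}.
\]
The case $N=\infty$ is included. There $A$ is a self-adjoint operator with an orthonormal eigenbasis, whose eigenvalues $\epsilon_n$ may have either sign and obey
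\begin{equation}
\sum_n(1+|\epsilon_n|)^{-p}<\infty\quad\mbox{for some } p<\infty,
\label{trap}
\end{equation}
as they do in a box or in a harmonic trap.

A canonical transformation is a bounded operator $S$ with $\tau S\tau=S^*$ and $S^{-1}=JS^\dg J$. It diagonalizes $H$ if
\begin{equation}
S^{-1}J\cH S=\begin{pmatrix}\Lambda&0\\0&-\Lambda\end{pmatrix},\qquad S=\begin{pmatrix}U&V^*\\V&U^*\end{pmatrix},
\end{equation}
with a real diagonal $\Lambda$. The number $\ln\|S\|$ is the largest squeezing parameter of $S$. Since $\|S^{-1}\|=\|S\|$, it controls the amplification of the mode operators during the evolution:
\begin{equation}
\cG\equiv\sup_t\left\|e^{-itJ\cH}\right\|\le\|S\|^2.
\label{gain}
\end{equation}

In Ref.~\cite{Sh} the diagonalization is proved for finite $N$ and a definite $\cH$, and the question of a simple criterion is left open. The reality of the frequencies, i.e. of the spectrum of $J\cH$, does not suffice, as the zero mode treated there shows. We test instead the operator $H-\mu\hat N$, where $\hat N=\sum_ja_j^\dg a_j$. Its Hessian is $\cH-\mu$, and our condition reads
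\begin{equation}
\mbox{the spectrum of $J(\cH-\mu)$ is real for all }-\delta<\mu<\delta.
\label{stab}
\end{equation}
This holds when $\cH\ge\delta$ or $\cH\le-\delta$, but it also admits any number of modes of positive and negative energy together. The result is expressed through the time
\begin{equation}
\ell=\ell(b,\delta)\equiv\int\limits_0^\infty\frac{dt}{b+\delta\cosh t}=
\begin{cases}
\arccos(b/\delta)/\sqrt{\delta^2-b^2},&b<\delta,\\
1/b,&b=\delta,\\
\mathrm{arccosh}(b/\delta)/\sqrt{b^2-\delta^2},&b>\delta.
\end{cases}
\label{ell}
\end{equation}

\medskip\noindent\textit{The main result.} The following properties hold for all $b,\delta>0$.
\begin{itemize}
\item[(a)] Condition (\ref{stab}) is necessary and sufficient for $H-\mu\hat N$ to be diagonalizable for all $|\mu|<\delta$.
\item[(b)] Under this condition $H$ is diagonalized by a canonical transformation with
\begin{equation}
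\cG\le\|S\|^2\le e^{b\ell(b,\delta)}.
\label{main}
\end{equation}
\item[(c)] There is a Hamiltonian with $N=\infty$ which satisfies (\ref{trap}), (\ref{stab}) and $\|B\|=b$ and has $\cG=e^{b\ell(b,\delta)}$. This value is also the supremum of $\cG$ over all Hamiltonians with finite $N$ which satisfy (\ref{stab}) and $\|B\|\le b$.
\end{itemize}

Replacing $\cosh t$ by $e^t/2$ in Eq.~(\ref{ell}), we get the simpler form
\begin{equation}
\|S\|^2<1+\frac{2b}{\delta}.
\label{simple}
\end{equation}
The coefficient 2 cannot be lowered, since $e^{b\ell}=2b/\delta+o(1)$ for $b/\delta\to\infty$. Eq.~(\ref{simple}) can also be read backwards. If $1<\cG<\infty$, then $H-\mu\hat N$ has a \textit{complex} frequency for some $|\mu|<2b/(\cG-1)$. Note that (a) is a criterion for an interval of chemical potentials. A single diagonalizable $H$ may violate (\ref{stab}) for every $\delta>0$, if it has resonant modes of opposite Krein index.

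For finite $N$ the diagonalizable Hamiltonians are described by the normal forms of J.~Williamson \cite{Wi}. In this case property (a) is classical, because by M.G.~Krein \& G.Ya.~Lyubarskii \cite{KL} a definite perturbation splits a Jordan block into complex frequencies. For a bounded Hessian in infinite dimensions, diagonalizability is equivalent to $\cG<\infty$; see the recent Ref.~\cite{TKJ}, which traces this fact to Cook and Segal. These results do not bound $S$ or $\cG$ by spectral data, and the resolvent bounds of the Kreiss type grow with the dimension \cite{NN}.

The earlier bounds independent of $N$ that we know of require either positivity or a weak pairing. For a positive Hessian, P.T.~Nam, M.~Napi\'orkowski \& J.P.~Solovej \cite{NNS} obtained $\|S\|^4\le(1+\|G\|)/(1-\|G\|)$, where $G=(A^*)^{-1/2}BA^{-1/2}$. For $\cH\ge\delta$ one has $\|G\|\le b/(b+\delta)$, so that $\|S\|^4\le1+2b/\delta$. Thus, at strong pairing, giving up the definiteness squares the best bound. For an indefinite Hessian with $d\equiv\inf|\epsilon_m+\epsilon_n|>0$, the theorem of S.~Albeverio, A.K.~Motovilov \& A.A.~Shkalikov \cite{AMS} gives $\|S\|^4\le(d+\pi b)/(d-\pi b)$ if $b<d/\pi$. The basis property of the spectral subspaces was later extended to $b<d/2$ \cite{MS}. These three works allow a continuous spectrum, and within their own ranges their bounds can be smaller than ours. Eq.~(\ref{main}) needs no positivity, no gap $d$ and no smallness of $b$. To our knowledge, properties (b) and (c), and property (a) for $N=\infty$, are new.

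\section{The decaying solutions for a complex chemical potential}
\label{s:decay}

We first replace $\mu$ by a complex number $w$ and write $\eta=\im w$. Such a dissipative perturbation is a standard device in spaces with an indefinite metric \cite{AI}, and the limit taken below is Weyl's construction of the decaying solutions. Define
\[
L_0=\begin{pmatrix}A&0\\0&-A^*\end{pmatrix},\qquad W=\begin{pmatrix}0&B^*\\B&0\end{pmatrix},
\]
\[
L(w)=J(\cH-w)=L_0+JW-wJ,\qquad \cU_w(t)=e^{-itL(w)}.
\]
The operator $L(w)$ is a bounded perturbation of the self-adjoint $L_0$ and has a compact resolvent. By the Dyson series, $e^{itL_0}\cU_w(t)$ is norm continuous in $t$ and entire in $w$, and
\begin{equation}
\|\cU_w(t)\|\le e^{(b+|\eta|)|t|}.
\label{growth}
\end{equation}
Every solution $X(t)=\cU_w(t)X$ obeys the balance relation
\begin{equation}
\frac{d}{dt}\la X(t),JX(t)\ra=-2\eta\|X(t)\|^2,
\label{balance}
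\end{equation}
which is checked on the domain of $L_0$ and extends to all $X$ by continuity.

For $\eta\ne0$, let $\cP_+(w)$ be the set of vectors $X$ whose solutions are square integrable on the half-line $\eta t>0$. It is invariant under $\cU_w(t)$, and by Eq.~(\ref{growth}) these solutions tend to zero on that half-line. There is an operator $K(w)$, analytic in each half-plane, such that
\begin{gather}
\cP_+(w)=\{(f,K(w)f)\},\quad f\mbox{ arbitrary},\label{graph}\\
\|K(w)\|^2\le\frac{b}{b+2|\eta|},\qquad\widetilde K(w)=K(w).\label{Kbound}
\end{gather}

\textit{Proof of the properties} (\ref{graph})--(\ref{Kbound}). We take $\eta>0$; the other case follows by reversing the time.

I. Let $X=(f,g)\in\cP_+(w)$. Eqs.~(\ref{growth}) and (\ref{balance}) give
\begin{equation}
\la X,JX\ra=2\eta\int\limits_0^\infty\|X(t)\|^2dt\ge\frac{\eta}{b+\eta}\|X\|^2.
\label{pos}
\end{equation}
This is the inequality $\|g\|^2\le b\|f\|^2/(b+2\eta)$. In particular, $g$ is determined by $f$.

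II. To see that every $f$ occurs, write $\cU_w(-t)(f,0)=(C_tf,D_tf)$ for $t\ge0$. By Eq.~(\ref{balance}), $\|C_tf\|^2\ge\|D_tf\|^2+\|f\|^2$. The operators $e^{-itA}C_t$ are therefore bounded below by 1. They are norm continuous in $t$ and equal to $I$ at $t=0$, hence invertible. Thus $K_t=D_tC_t^{-1}$ is a contraction analytic in $w$.

The solution starting from $(f,K_tf)$ has a zero second component at the time $t$, so Eq.~(\ref{balance}) yields $2\eta\int_0^t\|X\|^2\le\|f\|^2$. By the weak lower semicontinuity of the norm, every weak limit point $g$ of $K_tf$ as $t\to\infty$ has $(f,g)\in\cP_+(w)$. By step I this point is unique. Hence $K_t\to K(w)$ weakly, and $K(w)$ is analytic by Vitali's theorem.

III. The bilinear form $\widetilde f_1g_2-\widetilde g_1f_2$ of two solutions $(f_j,g_j)$ is conserved, since $\tau(\cH-w)$ equals its transpose. It therefore vanishes on $\cP_+(w)$, which means $\widetilde K=K$. \hfill$\square$

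\medskip
The map $X\mapsto\tau X^*$ takes the solutions with the parameter $w^*$ to those with the parameter $w$. Consequently the subspace
\begin{equation}
\cP_-(w)\equiv\tau\cP_+(w^*)^*=\{(K(w^*)^\dg g,g)\}
\label{Pminus}
\end{equation}
is also invariant under $\cU_w(t)$, and its solutions decay on the opposite half-line $\eta t<0$.

\section{Construction of the canonical transformation}
\label{s:constr}

The necessity in property (a) is evident. For the sufficiency we show that, under condition (\ref{stab}), the function $K(w)$ continues analytically to
\[
\Omega=\mathbb C\setminus\{\mu\in\mathbb R:|\mu|\ge\delta\}.
\]
Three classical theorems are used.
\begin{itemize}
\item \textit{Rellich} \cite[Theorem VII.3.9]{Ka}. Let $T_0$ be self-adjoint with a compact resolvent and $T_1$ bounded and self-adjoint. Then the eigenvalues and an orthonormal eigenbasis of $T_0+\lambda T_1$ can be chosen real analytic in $\lambda\in\mathbb R$.
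\item \textit{Keldysh} \cite[Chapter V]{GK}. If $A$ satisfies (\ref{trap}) and $T_1$ is bounded, then the eigenvectors and generalized eigenvectors of $A+T_1$ span a dense subspace.
\item \textit{Fatou} \cite[Chapter V]{NF}. A bounded analytic function on a half-plane, whose values are operators on a separable Hilbert space, has strong nontangential limits almost everywhere.
\end{itemize}

\textit{Proof of the property} (a). I. We start by reading the Krein index off the eigenvalue branches of a self-adjoint pencil, as in Ref.~\cite{KM}. Let $\mu_j(\lambda)$ and $X_j(\lambda)$ be the analytic eigenvalues and eigenvectors of $\cH-\lambda J$. The equation $L(\mu)X=\lambda X$ is the same as $(\cH-\lambda J)X=\mu X$. Differentiating in $\lambda$, we get
\[
\la X_i,JX_j\ra=-\mu_j'(\lambda)\,\delta_{ij}\qquad\mbox{whenever }\mu_i(\lambda)=\mu_j(\lambda).
\]
Call $\mu$ exceptional if it is a critical value of some branch, or is the value at an intersection of two non-identical branches. There are at most countably many such $\mu$.

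Let $\mu\in(-\delta,\delta)$ be non-exceptional. All eigenvalues of $L(\mu)$ are real, and the last formula shows that $J$ is definite on each eigenspace. There are no generalized eigenvectors. Indeed, if $X$ is an eigenvector and $(L(\mu)-\lambda)Y=X$, then $\la X,JX\ra=\la X,(\cH-\mu-\lambda J)Y\ra=0$, a contradiction. Different eigenspaces are $J$-orthogonal. Hence $J$ is non-negative on the closed span $\mathcal M$ of the positive eigenspaces.

II. For such $\mu$ there is at most one contraction $K$ whose graph is invariant under $\cU_\mu(t)$. On that graph the first component evolves with the generator $A-\mu+B^*K$. By the Keldysh theorem, the graph is thus spanned by the eigenvectors of $L(\mu)$ which it contains. These have $\la X,JX\ra\ge0$, so the graph lies in $\mathcal M$. Since $\mathcal M$ contains no non-zero vector of the form $(0,g)$, the graph coincides with $\mathcal M$.

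III. By the Fatou theorem the strong limits $K(\mu\pm i0)$ exist for almost all $\mu$. They are contractions, and their graphs are invariant, because $\cU_w(t)$ is norm continuous in $w$. By step II the two limits agree almost everywhere in $(-\delta,\delta)$. Apply the Cauchy formula to the upper and lower halves of a rectangle crossing this interval. By dominated convergence the integrals along the real axis cancel, so $K(w)$ continues analytically to $\Omega$. The symmetry of $K$ and the invariance of $\cP_\pm$ persist by continuity.

Moreover, $\|K(w)\|<1$ throughout $\Omega$. This follows from Harnack's inequality for the positive harmonic functions $1-\re\la g,K(w)f\ra$ with unit $f$ and $g$, all of which are at least $1-\|K(i)\|>0$ at $w=i$.

IV. For any $|\mu|<\delta$ put $K=K(\mu)$ and
\begin{equation}
\cK=\begin{pmatrix}0&K^\dg\\K&0\end{pmatrix},\qquad
S_0=(1+\cK)(1-\cK^2)^{-1/2}=\left(\frac{1+\cK}{1-\cK}\right)^{1/2}.
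\label{S0}
\end{equation}
The relations $J\cK J=-\cK$ and $\tau\cK\tau=\cK^*$ show that $S_0$ is canonical. It maps the two coordinate subspaces onto $\cP_\pm(\mu)$. The group $S_0^{-1}\cU_\mu(t)S_0$ is therefore block diagonal, and since it preserves $J$, it is unitary. It commutes with $X\mapsto\tau X^*$, so its generator is $\diag(\Lambda_0,-\Lambda_0^*)$, where $\Lambda_0$ is self-adjoint with a compact resolvent. If the unitary $O$ diagonalizes $\Lambda_0$, then $S=S_0\,\diag(O,O^*)$ diagonalizes $H-\mu\hat N$. \hfill$\square$

\subsection{The unitary implementation on the Fock space}

For $N=\infty$ a canonical transformation is given by a unitary operator on the Fock space exactly when $V$ is Hilbert--Schmidt \cite{Shale}. Let us check that our $S$ has this property whenever the Hilbert--Schmidt norm $\|B\|_2$ is finite.

Take $\eta>0$ and a solution $(f(t),g(t))$ in $\cP_+(w)$. Integrating $\dot g=i(A^*-w)g+iBf$, we have
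\[
K(w)f(0)=-i\int\limits_0^\infty e^{-it(A^*-w)}Bf(t)\,dt .
\]
Eqs.~(\ref{balance}) and (\ref{pos}) give $\|f(t)\|^2\le(1+b/\eta)\|f(0)\|^2$. Together with the same argument for $\eta<0$, this yields
\[
\|K(w)\|_2\le\|B\|_2\,(b+|\eta|)^{1/2}|\eta|^{-3/2}.
\]
On the circle $|w|=\delta/2$ we have $|w^2-\delta^2/4|=\delta|\eta|$. Apply the maximum principle to $(w^2-\delta^2/4)^2K(w)P$, where $P$ is an orthogonal projector of finite rank. It bounds $\|K(0)P\|_2$ independently of $P$. Thus $K(0)$, and with it $V=K(0)U$, is Hilbert--Schmidt.

\chapter{The sharp bound and the extremal Hamiltonian}

The norm of the diagonalizing transformation is expressed through the Weyl function of a Dirac system with an operator-valued potential bounded by $b$. On a certain curve in the complex plane, the argument of this function is shown to be largest for the scalar square-wave potential. The bound is then derived by the maximum principle. The square wave is realized by a chiral boson on a ring, for which the bound is attained, and this Hamiltonian is approximated by systems with finitely many modes. Two examples are given.

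\section{Reduction to a Dirac system}
\label{s:dirac}

Assume condition (\ref{stab}). For $w\in\Omega$ define the analytic functions
\[
\cK(w)=\begin{pmatrix}0&K(-w^*)^\dg\\K(w)&0\end{pmatrix},\qquad M(w)=\frac{1-\cK(w)}{1+\cK(w)}.
\]
Since $\|\cK(w)\|<1$, the operator $M(w)$ has a positive real part, and $M(w)^\dg=M(-w^*)$. Fix a unit vector $\xi$ and set
\begin{equation}
m(w)=\frac12\la\xi,[M(w)+M(-w)]\xi\ra .
\end{equation}
This function is even and satisfies $m(w^*)=m(w)^*$ and $\re m>0$. It is therefore positive on $(-\delta,\delta)$ and on the imaginary axis. By Eq.~(\ref{Kbound}), $m(i\eta)\to1$ as $\eta\to\infty$. By Eq.~(\ref{S0}), $M(0)=S_0^{-2}$, so that $\sup_\xi m(0)=\|S\|^2$. Thus property (b) amounts to
\begin{equation}
m(0)\le e^{b\ell}.
\label{goal}
\end{equation}

Let $\im w>0$ and write $\xi=(1+\cK(w))(f,g)$. Consider the solutions
\[
Y_1=e^{itL_0}\cU_w(t)\,(f,K(w)f),\qquad Y_2=e^{itL_0}\cU_{-w}(t)\,(K(-w^*)^\dg g,g).
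\]
By Eqs.~(\ref{graph}) and (\ref{Pminus}), both tend to zero as $t\to+\infty$. They satisfy $\dot Y_{1,2}=(Q\pm iwJ)Y_{1,2}$, where
\[
Q(t)=-ie^{itL_0}JWe^{-itL_0}
\]
is strongly continuous, self-adjoint, and anticommutes with $J$. Hence $u=Y_1+Y_2$ and $v=iJ(Y_1-Y_2)$ solve the Dirac system
\begin{equation}
\dot u=Qu+wv,\qquad\dot v=-Qv-wu,\qquad Q^\dg=Q,\quad\|Q\|\le b,
\label{dirac}
\end{equation}
with $u(0)=\xi$ and $v(0)=iM(w)\xi$. We have obtained
\begin{equation}
\la\xi,M(w)\xi\ra=z(0),\qquad z(t)\equiv-i\la u(t),v(t)\ra .
\label{z}
\end{equation}
The same construction with $-w$ in place of $w$ gives a solution decaying as $t\to-\infty$. After the change $t\to-t$ it solves the system (\ref{dirac}) with the parameter $w$ and the potential $-Q(-t)$. Therefore $\la\xi,M(-w)\xi\ra$ also has the form (\ref{z}) for a decaying solution of a system of the type (\ref{dirac}).

In the language of Dirac operators, the continuation of section \ref{s:constr} says that the system is reflectionless on $(-\delta,\delta)$. The idea of working with the argument of a Weyl function comes from that theory \cite{GS}. There C.~Remling \cite{Re} used it to bound the potential by the total length of the gaps. Our estimate goes the other way, from a bound on the potential to a bound on the Weyl function.

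\section{Comparison with the square wave}
\label{s:comp}

For the constant scalar potential $Q=b$, the transfer matrix of the system (\ref{dirac}) is
\begin{equation}
T(t)=\begin{pmatrix}p_+&q\\-q&p_-\end{pmatrix},\qquad p_\pm=c\pm bs,\quad q=ws,\quad p_+p_-+q^2=1,
\label{T}
\end{equation}
where
\[
c(t)=\cos kt,\qquad s(t)=\frac{\sin kt}{k},\qquad k^2=w^2-b^2 .
\]
Any scalar solution obeys $\frac{d}{dt}\im(u^*v)=-\eta(|u|^2+|v|^2)$. Apply this to the second column of $T$, with the potentials $b$ and $-b$. It follows that for $\eta>0$ and $t>0$ the ratios
\[
r_\pm(t)=q(t)/p_\pm(t)
\]
are finite and have $0<\arg r_\pm<\pi$. We define the comparison function in the upper half-plane by
\begin{equation}
m_0(w)=\sqrt{\frac{p_+(\ell)}{p_-(\ell)}},\qquad
\arg m_0=\frac{\arg r_-(\ell)-\arg r_+(\ell)}{2}\in\left(-\frac\pi2,\frac\pi2\right).
\label{m0}
\end{equation}
It is the Weyl function of the square wave, which takes the values $b$ and $-b$ on successive intervals of length $\ell$, although this fact will not be needed.

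Note that $p_\pm(\ell)=s(\ell)(\gamma\pm b)$ with $\gamma=k\cot k\ell$. Put $w_1=[b^2+(\pi/2\ell)^2]^{1/2}$. For real $w^2\le w_1^2$ we have $s(\ell)>0$, and $\gamma$ decreases strictly from $+\infty$ to $0$ as $w^2$ increases. By Eq.~(\ref{ell}), $\gamma=b$ precisely at $w^2=\delta^2$. Therefore $m_0$ is positive on the imaginary axis, with
\begin{equation}
m_0(0)=e^{b\ell},\qquad\lim_{\eta\to\infty}m_0(i\eta)=1,
\label{ends}
\end{equation}
while on the real axis
\begin{equation}
p_\pm(\ell)>0\ \mbox{ for }|w|<\delta,\qquad p_+(\ell)>0>p_-(\ell)\ \mbox{ for }\delta<w\le w_1.
\label{signs}
\end{equation}

For $w$ in the open first quadrant we take $k=k_1+ik_2$ in the same quadrant. Let $\Pi$ be the part of the quadrant where $k_1<\pi/2\ell$. The central step is the inequality
\begin{equation}
\arg m(w)\le\arg m_0(w)\qquad\mbox{for all $w\in\Pi$ such that $q(\ell)$ is real.}
\label{key}
\end{equation}

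\textit{Proof of the inequality} (\ref{key}). Denote $\theta=\arg m_0(w)$. By section \ref{s:dirac} it suffices to show that $\im[e^{-i\theta}z(0)]\le0$ for every decaying solution of every system (\ref{dirac}).

I. At $t=\ell$ the product $r_+r_-=q^2/(1-q^2)$ is real. Both factors lie in the upper half-plane, so the product is negative. Together with Eq.~(\ref{m0}) this gives
\begin{equation}
q^2>1,\qquad\arg r_\pm=\frac\pi2\mp\theta,\qquad p_+p_-^*=(q^2-1)e^{2i\theta}\qquad(t=\ell).
\label{atell}
\end{equation}
For $0<t\le\ell$ the number
\[
c(t)=\cos k_1t\,\cosh k_2t-i\sin k_1t\,\sinh k_2t
\]
lies in the open fourth quadrant. Then so do $s=\int_0^tc$ and $p_+=c+bs$. A direct differentiation gives $\frac{d}{dt}\ln r_+=1/(sp_+)$, which has a positive imaginary part. Hence $\arg r_+$ increases, and $0<\arg r_+(t)\le\pi/2-\theta$. It follows that
\begin{equation}
\varphi(t)\equiv\re\left[e^{i\theta}q(t)p_+^*(t)\right]\ge0,\qquad0\le t\le\ell .
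\label{phi}
\end{equation}

II. Introduce the Hermitian $2\times2$ matrices
\[
\Gamma_\theta=\frac12\begin{pmatrix}0&e^{i\theta}\\e^{-i\theta}&0\end{pmatrix},\qquad
\Gamma(t)=T(\ell-t)^\dg\,\Gamma_\theta\,T(\ell-t).
\]
We compute $\Gamma(0)$. Its diagonal entries are $-\re(e^{i\theta}qp_+^*)$ and $\re(e^{i\theta}q^*p_-)$ at $t=\ell$, and both vanish by Eq.~(\ref{atell}). Its upper right entry is
\[
\tfrac12\left(e^{i\theta}p_+^*p_--e^{-i\theta}q^2\right)=-\tfrac12e^{-i\theta}.
\]
Thus $\Gamma(0)=-\Gamma_{-\theta}$, and we have a second representation
\[
\Gamma(t)=-T(-t)^\dg\,\Gamma_{-\theta}\,T(-t),\qquad T(-t)=\begin{pmatrix}p_-&-q\\q&p_+\end{pmatrix}.
\]
The first representation gives $\Gamma_{11}(t)=-\varphi(\ell-t)$, and the second gives $\Gamma_{22}(t)=\varphi(t)$.

III. Let $\Psi=(u,v)$ solve the system (\ref{dirac}), and put $R=b-Q\ge0$. The generator of this system differs from that of $T$ by $\diag(-R,R)$. Therefore
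\begin{align*}
\frac{d}{dt}\la\Psi,\Gamma\Psi\ra&=2\re\la\Psi,\Gamma\,\diag(-R,R)\Psi\ra\\
&=2\varphi(\ell-t)\la u,Ru\ra+2\varphi(t)\la v,Rv\ra\ge0 .
\end{align*}
The off-diagonal entries of $\Gamma$ drop out because $R$ is self-adjoint, and the sign follows from Eq.~(\ref{phi}). Comparing the values at $t=0$ and $t=\ell$, and using $\la u,v\ra=iz$, we get
\begin{equation}
\im\left[e^{-i\theta}z(0)\right]\le\im\left[e^{-i\theta}z^*(\ell)\right].
\label{step}
\end{equation}

IV. The substitution $(u,v,Q)\to(v,-u,-Q)$ preserves the form of the system (\ref{dirac}) and replaces $z$ by $z^*$. So Eq.~(\ref{step}) can be applied again on $[\ell,2\ell]$, and then on each following interval. We obtain $\im[e^{-i\theta}z(0)]\le|z(n\ell)|$ for all $n$, and the right-hand side tends to zero. \hfill$\square$

\section{The bound on the canonical transformation}

\textit{Proof of the property} (b). I. The function $h=\arg m_0-\arg m$ is harmonic and bounded in the upper half-plane. Consider it on the open set
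\[
D=\{w\in\Pi:\im q(\ell)>0\}.
\]
On the curve $k_1=\pi/2\ell$, $k_2>0$, we have $q(\ell)=(w/k)\cosh k_2\ell$. There $\im q(\ell)<0$, because $w^2=k^2+b^2$ implies $\arg w<\arg k$. So this curve does not meet the closure of $D$. Apart from $0$, $\delta$ and $\infty$, the boundary points of $D$ are then of four kinds.
\begin{itemize}
\item At the points inside $\Pi$ the number $q(\ell)$ is real, and $h\ge0$ by Eq.~(\ref{key}).
\item On the imaginary axis both $m$ and $m_0$ are positive, so $h=0$.
\item On $(0,\delta)$ we have $m>0$, and $r_\pm(\ell)>0$ by Eq.~(\ref{signs}), so $h\to0$.
\item On $(\delta,w_1]$ we have $r_+(\ell)>0>r_-(\ell)$, so $\arg m_0\to\pi/2$. Since $\arg m<\pi/2$, we get $\liminf h\ge0$.
\end{itemize}
The maximum principle for bounded harmonic functions allows finitely many exceptional boundary points \cite[Theorem 3.6.9]{Ra}. Applied to each component of $D$, it gives $h\ge0$ in $D$.

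II. At $w=i\eta$ with $\eta>0$ we have $k_1=0$ and $\im q(\ell)>0$. Hence $D$ contains a right half-neighborhood of this point. Since $h(i\eta)=0$, the derivative of $h$ with respect to $\re w$ is non-negative there. But $h=\im\ln(m_0/m)$, so the Cauchy--Riemann equations give
\[
\frac{d}{d\eta}\ln\frac{m_0(i\eta)}{m(i\eta)}\le0 .
\]
The logarithm tends to zero as $\eta\to\infty$, so it is non-negative at $\eta=0$. By Eq.~(\ref{ends}) this is the inequality (\ref{goal}). \hfill$\square$

\medskip
For $b\ll\delta$ the bound becomes $\ln\|S\|^2\le\pi b/2\delta+O(b^2/\delta^2)$. The constant $\pi/2$ is that of the Bohr--Favard inequality for functions with a gap in the Fourier spectrum \cite{Bo}, where the square wave is also extremal. Eq.~(\ref{main}) may be viewed as a nonlinear version of that inequality.

\section{The extremal Hamiltonian}

Given $b$ and $\delta$, consider a chiral boson field on a ring of length $\ell=\ell(b,\delta)$ with a twisted boundary condition,
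\begin{equation}
H=\int\limits_0^\ell dx\left\{\psi^\dg(-i\partial_x)\psi+\frac b2\left(\psi^2+\psi^{\dg2}\right)\right\},\qquad\psi(\ell)=i\psi(0).
\label{ring}
\end{equation}
Here $B=bI$, and the eigenvalues of $A$ are $\epsilon_n=(2n+\frac12)\pi/\ell$ with $n\in\mathbb Z$. So condition (\ref{trap}) holds. The Hessian is unbounded from above and from below. The gap of section \ref{s:main} is $d=\pi/\ell$, so that $b/d=b\ell/\pi$ can be arbitrarily large. We have $L_0=-i\partial_x$ with the boundary condition $X(\ell)=iJX(0)$.

\textit{Proof of the property} (c) \textit{for} $N=\infty$. I. Put $Q_0=-ibJ\tau$. This is a Hermitian $2\times2$ matrix with the eigenvalues $\pm b$, and it anticommutes with $J$. The eigenvalue problem $L(\mu)X=\lambda X$ reads
\[
X'=(i\lambda+Q_0+i\mu J)X .
\]
Since $(Q_0+i\mu J)^2=b^2-\mu^2$, the boundary condition says that $X(0)$ is an eigenvector, with the eigenvalue $e^{-i\lambda\ell}$, of the matrix
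\[
F=-iJ\left[c(\ell)+s(\ell)(Q_0+i\mu J)\right],\qquad\det F=1,\quad\mathrm{Tr}\,F=2q(\ell),
\]
where $c$, $s$ and $q$ are taken at $w=\mu$. For $|\mu|<\delta$, Eqs.~(\ref{T}) and (\ref{signs}) give $q(\ell)^2<1$. So $F$ has two distinct eigenvalues of modulus one, and $\lambda$ is real. This is condition (\ref{stab}).

We also note that every eigenfunction has
\begin{equation}
\la X,JX\ra\ne0,\qquad|\mu|<\delta.
\label{nonnull}
\end{equation}
Indeed, $F$ preserves $J$, so its eigenvectors form a $J$-orthogonal basis of $\mathbb C^2$, and $X(x)^\dg JX(x)$ does not depend on $x$.

II. At $\mu=0$ the evolution equation is $(\partial_t+\partial_x)X=Q_0X$. Following a characteristic once around the ring, we find
\[
X(x,\ell)=e^{xQ_0}(-iJ)e^{(\ell-x)Q_0}X(x,0)=-iJe^{(\ell-2x)Q_0}X(x,0).
\]
Therefore $\|\cU_0(\ell)\|=e^{b\ell}$, and both inequalities in Eq.~(\ref{main}) are equalities. By Eq.~(\ref{gain}), no other diagonalizing transformation has a smaller norm. \hfill$\square$

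\subsection{The case of a finite number of modes}

It remains to truncate the Hamiltonian (\ref{ring}) without creating complex frequencies. For this we switch the pairing off gradually.

\textit{Proof of the property} (c) \textit{for finite} $N$. I. Let $\chi(t)=\max(1-|t|,0)$ and
\[
B_n=\chi(A^*/n)\,B\,\chi(A/n),\qquad\mbox{i.e.}\qquad W_n=\chi(L_0/n)\,W\chi(L_0/n).
\]
The operator $B_n$ is symmetric, $\|B_n\|\le b$, and it couples only the finitely many modes with $|\epsilon_j|<n$. Let $H_n$ be the Hamiltonian of these modes. Since $W_n\to W$ strongly, the propagators converge strongly by the Dyson series. The uncoupled modes evolve unitarily, so
\[
\liminf_{n\to\infty}\cG(H_n)\ge e^{b\ell}.
\]

II. Fix $\delta'<\delta$. We claim that for large $n$ all frequencies of $H_n-\mu\hat N$ are real for $|\mu|\le\delta'$. Otherwise, along a subsequence, there are $|\mu_n|\le\delta'$ and unit vectors $X_n$ with
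\[
(L_0+JW_n-\mu_nJ)X_n=\lambda_nX_n,\qquad0<|\im\lambda_n|\le b .
\]
A non-real eigenvalue forces $\la X_n,JX_n\ra=0$.

Choose $\nu_n\in(2\pi/\ell)\mathbb Z$ such that $\lambda_n-\nu_n$ is bounded, and put $Y_n=e^{-i\nu_nx}X_n$. This multiplication preserves the boundary condition and commutes with $J$ and $W$. Hence
\[
(L_0+J\chi_nW\chi_n-\mu_nJ)Y_n=(\lambda_n-\nu_n)Y_n,\qquad\chi_n=\chi\!\left(\frac{L_0+\nu_n}{n}\right).
\]
The vectors $L_0Y_n$ are bounded, and $L_0$ has a compact resolvent. Along a further subsequence we may thus assume that $Y_n\to Y$ in norm, that $\mu_n$ and $\lambda_n-\nu_n$ converge, and that $\chi(\nu_n/n)\to\sigma\in[0,1]$. Since $\chi$ is Lipschitz, $\chi_n\to\sigma$ strongly.

The limit $Y$ is a unit eigenfunction with $\la Y,JY\ra=0$. It belongs to the ring of the same length $\ell$, with the pairing $\sigma^2b$ and a chemical potential $|\mu|\le\delta'$. By Eq.~(\ref{ell}), $\ell(b,\delta)$ decreases in both arguments and tends to zero as $\delta\to\infty$. So $\ell=\ell(\sigma^2b,\delta'')$ for some $\delta''\ge\delta$. This contradicts Eq.~(\ref{nonnull}), whose derivation is valid also for a zero pairing.

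III. Apply steps I and II with $(\delta,\delta')$ replaced by $(\delta_1,\delta)$, where $\delta_1>\delta$. We get Hamiltonians with finite $N$ which satisfy (\ref{stab}) and whose amplification is at least $e^{b\ell(b,\delta_1)}-o(1)$. It remains to let $\delta_1\to\delta$. \hfill$\square$

\subsection{Examples}

Consider the open bosonic Kitaev chain of A.~McDonald, T.~Pereg-Barnea \& A.A.~Clerk \cite{MPC},
\[
H=\frac i2\sum_{j=1}^{N-1}\left(\kappa\,a^\dg_{j+1}a_j+b\,a^\dg_{j+1}a^\dg_j\right)+\mathrm{h.c.},\qquad\kappa>b>0,
\]
for which $\|B\|\le b$. The quadratures $x_j=(a_j+a_j^\dg)/\sqrt2$ obey
\[
2\dot x_j=(\kappa+b)x_{j-1}-(\kappa-b)x_{j+1}.
\]
The rescaling $x_j=\rho^jy_j$, with $\rho^2=(\kappa+b)/(\kappa-b)$, gives a uniform chain. Its frequencies are simple, and its normalized modes satisfy $|\phi_n(N)|=|\phi_n(1)|$. The time average of the squared propagator from the first site to the last one is then $\rho^{2N-2}\sum_n|\phi_n(1)|^4\ge\rho^{2N-2}/N$. Thus $\cG\ge\rho^{N-1}/\sqrt N$. By Eq.~(\ref{simple}), a long chain acquires a complex frequency at some chemical potential with
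\[
|\mu|<\frac{2b}{\rho^{N-1}/\sqrt N-1},
\]
which is exponentially small in $N$. The fragility of this chain under a detuning is known \cite{MPC,LJC}. Eq.~(\ref{simple}) shows that every finite system with a large amplification and a bounded pairing shares it.

Finally, condition (\ref{trap}) cannot simply be dropped. Take $A=-i\partial_x$ on the whole line, and let $B$ be the multiplication by a function equal to $b$ on $(0,a)$ and to zero elsewhere. For every real $\mu$, the fundamental matrix of $X'=-iJ(W(x)-\mu)X$ is bounded together with its inverse, and it conjugates $L(\mu)$ to $-i\partial_x$. Hence the spectrum is real for all $\mu$. However, at $\mu=0$ a pulse crossing the interval is amplified by $e^{ba}$, where $a$ is arbitrary. In this system the pulse escapes to infinity, whereas on a ring it returns and can be amplified again.

\end{document}
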